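\documentclass[prd,aps,preprint,tightenlines,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\bn}{{\bf n}}
\newcommand{\bl}{\bar\lambda}

\begin{document}

\title{All-order infrared finiteness of the ghost-gluon vertex in Landau gauge Yang--Mills theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The transverse ghost-gluon vertex of Landau gauge Yang--Mills theory in $D=3$ and $D=4$ is expanded in loops with given non-perturbative propagators, and no graph is discarded. We prove that every order is bounded uniformly in all Euclidean momenta, including the soft-gluon, soft-ghost and collinear limits. This holds for decoupling propagators, and for scaling propagators with ghost exponent $(D-3)/6<\kappa<D/4$. The upper limit is the point at which the one-loop soft-gluon vertex ceases to exist. For $\kappa<(D-1)/4$, which includes the standard exponents, each $L$-loop graph is bounded by the $L$th power of a constant, and infrared ghost dominance follows at every order. For a sufficiently small running coupling we also construct the self-consistent vertex, both for the truncated Dyson--Schwinger equation and for the complete planar skeleton equation.
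\end{abstract}
\maketitle

\section{Introduction}

Much of what functional methods say about Landau gauge Yang--Mills theory depends on the ghost-gluon vertex remaining finite at small momenta. With a finite vertex, the Dyson--Schwinger equations (DSEs) of the propagators have a scaling solution \cite{vSAH,Zw,LvS} and a family of decoupling solutions \cite{ABP,FMP}. Taylor's theorem \cite{Taylor} does not settle the matter. It presupposes that the ghost-gluon scattering kernel is not too singular, and it does not address a soft gluon.

Schleifenbaum, Maas, Wambach and Alkofer \cite{SMWA} tested the assumption by dropping this kernel and iterating the remaining one-loop equation once with scaling propagators. Numerically, the transverse vertex stayed within 20\% of its bare value, and they expected a self-consistent solution to behave similarly. Later numerical work supports this, with a self-consistent vertex \cite{HvS}, with four-point kernels \cite{Huber17}, and in large coupled systems \cite{Cyrol,Huber20}. So do the two-loop soft-gluon vertex of the Curci--Ferrari model \cite{BPRW} and recent lattice data \cite{BOS}.

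Beyond fixed truncations, the evidence comes from infrared power counting. In the scaling solution all orders of the skeleton expansion have the same overall exponent \cite{AFL}. Alkofer, Huber and Schwenzer \cite{AHS} extended the counting to limits in which only some momenta vanish. Closest to the present work, Fischer and Pawlowski \cite{FP} found that a transverse ghost-gluon vertex without kinematic singularities is compatible with the functional hierarchy, and they identified the threshold $\kappa=D/4$. These analyses assume power laws for the vertices and check the exponents for consistency. They do not bound the multiloop integrals. For massive gluons there are all-order counting arguments as well \cite{TW,BPR}. The rigorous bounds of refs.\ \cite{FHH,EGK} concern the expansion around free propagators and do not cover anomalous power laws.

Here we prove the finiteness of the vertex at all orders and for all momenta. In the expansion with bare vertices, the only hypotheses concern the two propagators. The proof adapts the multiscale method of Feldman, Magnen, Rivasseau and S\'en\'eor \cite{FMRS}. As in ref.\ \cite{FP}, vertices are measured in units set by the dressed propagators. The idea of summing planar skeletons by means of exponential bounds is due to 't~Hooft \cite{tH}.

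Section II lists the assumptions on the propagators. Section III defines the expansions and states the results, and Section IV discusses their scope. The estimates are derived in the appendix.

\section{Gluon and ghost propagators}

We consider gauge group SU($N_c$) in $D=3$ or $4$ Euclidean dimensions. The propagators are
\begin{equation}
D_{\mu\nu}(l)=P_{\mu\nu}(l)\frac{Z(|l|)}{l^2},\qquad
D_G(l)=-\frac{G(|l|)}{l^2},\qquad
P_{\mu\nu}(l)=\delta_{\mu\nu}-\frac{l_\mu l_\nu}{l^2}.
\end{equation}
As in ref.\ \cite{SMWA}, they are input. We take $Z(x)$ and $G(x)$ to be positive and twice continuously differentiable for $x>0$, with $x^2Z''/Z$ and $x^2G''/G$ bounded. Their logarithmic slopes are assumed to converge,
\begin{equation}
\Big(\frac{xZ'}{Z},\frac{xG'}{G}\Big)\to
\begin{cases}(z,-2\kappa), & x\to0,\\ (0,0), & x\to\infty,\end{cases}
\qquad \kappa\ge0,
\label{slopes}
\end{equation}
and the running coupling is assumed to be bounded,
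\begin{equation}
\lambda(x)=g^2N_c\,x^{D-4}Z(x)G(x)^2\le\bl .
\label{coupling}
\end{equation}
It follows that $z\ge4\kappa+4-D\ge0$. Logarithmic corrections and bumps at intermediate momenta are allowed.

Decoupling propagators have $z=2$ and $\kappa=0$. By scaling propagators we mean those with
\begin{equation}
Z\simeq Z_0x^{z},\qquad G\simeq G_0x^{-2\kappa},\qquad z=4\kappa+4-D,\qquad\kappa>0,
\label{scaling}
\end{equation}
as $x\to0$. For them $z<3$ means $\kappa<(D-1)/4$, and $z<4$ means $\kappa<D/4$. The standard values \cite{Zw,LvS} are $\kappa\approx0.595$ in $D=4$ and $\kappa\approx0.398$ in $D=3$, which give $z\approx2.38$ and $z\approx2.59$. The four-dimensional fit used in ref.\ \cite{SMWA} meets all our assumptions.

\section{Ghost-gluon vertex}

Transversely projected vertices form a closed system in Landau gauge, so we project all gluon legs. We remove a factor $g$ from each cubic vertex and $g^2$ from each quartic one. All vertices are taken to respect O($D$), global color and charge conjugation symmetry. With gluon momentum $k$ and ghost momenta $q$ and $p=q+k$, the ghost-gluon vertex is then
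\begin{equation}
\Gamma^{abc}_\mu(k;q,p)=if^{abc}P_{\mu\nu}(k)q_\nu\,\big(1+A(k^2;q^2,p^2)\big).
\end{equation}
The function $A$ is the one computed in ref.\ \cite{SMWA}. The bare vertex $\Gamma^{(0)}$ has $A=0$.

We need a measure for the size of a vertex $F$ with incoming momenta $k_i$, continuously differentiable where all $k_i\neq0$. Let $Q=\max_i|k_i|$ and $m_{ij}=\min(|k_i|,|k_j|)$. Let $\partial_{ij}$ be the gradient for the shift $k_i\to k_i+t$, $k_j\to k_j-t$. We set
\begin{equation}
\|F\|=\sup\frac1w\Big(|F|+\sum_{i<j}m_{ij}|\partial_{ij}F|\Big),
\label{norm}
\end{equation}
where $|\cdot|$ is the Euclidean tensor norm. For the ghost-gluon, three-gluon and four-gluon vertex the weight $w$ is
\begin{equation}
w_{gh}=\frac{|p||q|}{Q},\qquad w_3=\frac{Q\,G(Q)}{Z(Q)},\qquad w_4=\frac{G(Q)^2}{Z(Q)} .
\end{equation}
The last two have the infrared singularities expected of the scaling solution \cite{AFL,FP}.

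A dressed four-gluon vertex can also be singular when two legs, or their sum, become soft. We therefore allow it to contain, besides a term of weight $w_4$, one term for each channel, with
\begin{equation}
w_{12|34}=\frac{G(Q_{12})}{\sqrt{Z(Q_{12})}}\,\frac{G(Q_{34})}{\sqrt{Z(Q_{34})}}\Big(\frac{Q_{12}Q_{34}}{s^2}\Big)^{\eta}.
\label{channel}
\end{equation}
Here $s=|k_1+k_2|\neq0$ and $Q_{ij}=\max(|k_i|,|k_j|,s)$. For shifts that change $s$, the factor $m_{ij}$ is replaced by $\min(m_{ij},s)$. The norms of the four terms are added. Channel terms are used only for $z<3$, with a fixed $0<\eta<\min\{1/6,(3-z)/2\}$.

Since $P(k)q=P(k)p$, the bare vertex can be written with the smaller ghost momentum. Together with $w_{gh}\le\min(|p|,|q|)\le2w_{gh}$ this shows that $\|\Gamma^{(0)}\|<\infty$. The bare gluon vertices have finite norm if $G/Z$ and $G^2/Z$ are bounded away from zero, as they are for the fit of ref.\ \cite{SMWA}.

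The norm controls $A$ even where $P(k)q$ vanishes. Let $u$ be a unit vector orthogonal to $k$ and $q$. Shifting $q$ and $p$ along $u$ leaves $q^2$ and $p^2$ unchanged to first order. Hence, at fixed $k$,
\begin{equation}
if^{abc}A=u_\mu u_\nu\frac{\partial}{\partial q_\nu}\big(\Gamma-\Gamma^{(0)}\big)^{abc}_\mu,
\qquad |A|\le\|\Gamma-\Gamma^{(0)}\| .
\label{extract}
\end{equation}

We treat two expansions in one-particle irreducible (1PI) graphs with dressed propagators. The legs of a set of vertices are the internal and external lines that leave it.
\begin{itemize}
\item[(I)] {\it Bare vertices.} All graphs without self-energy insertions are included, that is, all graphs in which every connected set of vertices has at least three legs. The propagators are multiplied by a fixed smooth ultraviolet cutoff function of compact support, equal to one at small momenta. We assume $z+2\kappa>1$. This holds for decoupling, and for scaling with $\kappa>(D-3)/6$.
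\item[(II)] {\it Dressed vertices.} There is no cutoff, and each vertex may be any function of finite norm. Three- and four-gluon insertions are omitted as well, since they belong to the dressed vertices. Thus a connected set whose legs are three or four gluons must be a tree.
\end{itemize}
Expansion (I) continues the semi-perturbative calculation of ref.\ \cite{SMWA} to all orders, with the whole scattering kernel included. Expansion (II) contains the skeleton expansion and the truncated DSE of that reference. We write $\Gamma_\gamma$ and $A_\gamma$ for the contributions of a graph $\gamma$. In (II) let $\Pi_\gamma$ be the product of the norms of its vertices, and in (I) let $\Pi_\gamma=1$.

\begin{theorem}\label{main}
Let $z<3$. There are constants $C,\epsilon>0$, depending only on $Z$, $G$, $D$, $N_c$ and on the cutoff or $\eta$, with the following property. Every $L$-loop graph of (I) or (II) converges absolutely for $k,p,q\neq0$, and
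\begin{eqnarray}
|A_\gamma|\le\|\Gamma_\gamma\|&\le&(C\bl)^L\,\Pi_\gamma,\label{bound}\\
|A_\gamma|&\le& C^L\bl^{L-1}\,\Pi_\gamma\,\sup_{x>0}\Big[\lambda(x)\min\Big(\frac xQ,\frac Qx\Big)^{\epsilon}\Big].\label{local}
\end{eqnarray}
\end{theorem}

The coupling need not be small. By eq.\ (\ref{bound}), no graph diverges in any kinematic limit. By eq.\ (\ref{local}), every correction tends to zero for $Q\to0$ or $Q\to\infty$ if the running coupling does. This covers the ultraviolet limit and the infrared limit of decoupling solutions. In (I) the same proof bounds the three-gluon vertex by $w_3$ at each order, for momenta below the cutoff. The three-gluon input allowed in (II) is therefore of the size that the theory generates in the infrared.

\begin{corollary}\label{limits}
Let $\gamma$ be as in Theorem \ref{main}, with all vertices bare. Then $A_\gamma$ extends continuously to all momenta with $Q>0$. For scaling propagators, $A_\gamma-A^*_\gamma\to0$ as $Q\to0$, uniformly in the momentum ratios. Here $A_\gamma^*=0$ if $\gamma$ contains a gluon self-interaction. Otherwise $A^*_\gamma$ is the same graph evaluated with the pure powers (\ref{scaling}) and no cutoff, and it depends only on the ratios.
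\end{corollary}

This is ghost dominance for the vertex at every order. It also describes the dependence on the order of limits noticed in ref.\ \cite{SMWA}: the infrared limit is a continuous function of the shape of the momentum triangle.

For $z\ge3$ the estimate of the modulus of the integrand fails when a soft gluon couples to a soft ghost pair. Ghost-antighost symmetry cancels the leading term of this region, and the cancellation can be controlled at every order.

\begin{theorem}\label{sharp}
For scaling propagators with $(D-3)/6<\kappa<D/4$, the sum $\Gamma^{(L)}$ of all $L$-loop graphs of (I) has finite norm for every $L$. In particular, its form factor $A^{(L)}$ is bounded on the whole domain $k,p,q\ne0$.
\end{theorem}

This range includes the second three-dimensional exponent $\kappa=1/2$ of ref.\ \cite{Zw}. Its upper end is the threshold found by power counting in ref.\ \cite{FP}. To see that it cannot be raised, set $k=0$ in the one-loop graph with two ghost lines:
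\begin{equation}
A\propto\int d^D\omega\;\frac{\omega\cdot p}{p^2}\,\big[\omega^2p^2-(\omega\cdot p)^2\big]\,\frac{Z(|p-\omega|)}{|p-\omega|^4}\,\frac{G(|\omega|)^2}{|\omega|^4}.
\end{equation}
After the angular integration, the region of small $|\omega|$ gives $\int_0 dx\,x^{D-1}G(x)^2$, multiplied by $|p|$ and by the derivative of $Z/x^4$ at $|p|$. For $\kappa\ge D/4$ the integral therefore diverges at generic $p$, even as a principal value.

We turn to self-consistency and consider an equation
\begin{equation}
\Gamma=\Gamma^{(0)}+\sum_\gamma c_\gamma\Gamma_\gamma[\Gamma],
\qquad \sum_{\gamma\ {\rm with}\ L\ {\rm loops}}|c_\gamma|\le\nu^L .
\label{dse}
\end{equation}
The graphs are of type (II), and each ghost-gluon vertex is either $\Gamma^{(0)}$ or $\Gamma$. The gluon vertices are given and have norms at most $M$, where $M\ge1+\|\Gamma^{(0)}\|$.

Every finite truncation of (II) has this form, including that of ref.\ \cite{SMWA}. So does the complete skeleton equation at large $N_c$. Its graphs are planar, and their number grows only exponentially with $L$ \cite{planar}. They are evaluated with color-ordered vertices and a factor $N_c$ per loop, so that $C$ is then independent of $N_c$.

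\begin{theorem}\label{fixed}
Let $z<3$ and $y=\nu CM^2\bl\le1/(8M)$. Then eq.\ (\ref{dse}) has exactly one solution with $\|\Gamma-\Gamma^{(0)}\|\le1$. It satisfies $|A|\le My/(1-y)$ at all momenta. Iteration from the bare vertex converges to it geometrically, and the first iterate has error $O(\bl^2)$ in norm.
\end{theorem}

\noindent{\it Proof.} An $L$-loop graph has at most $2L+1$ vertices and is linear in each. On the closed unit ball around $\Gamma^{(0)}$, eq.\ (\ref{bound}) bounds the sum in (\ref{dse}) by $M\sum_{L\ge1}y^L\le1/7$. It bounds the Lipschitz constant by $\sum_{L\ge1}(2L+1)y^L\le23/49$. The ball is complete, so the contraction principle applies. The error of the first iterate is at most the product of these two sums. \hfill$\square$

\section{Conclusions}

The absence of infrared singularities in the transverse ghost-gluon vertex, observed at one loop in ref.\ \cite{SMWA}, holds at every order and in all kinematic limits, with the scattering kernel included. For scaling propagators it persists up to the threshold $\kappa=D/4$. For the standard exponents it holds graph by graph, and only graphs without gluon self-interactions survive in the infrared.

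The results have three limitations. First, the propagators are input, and their DSEs are not solved here. Second, the longitudinal form factor, which does not enter the transverse sector, is not covered. Third, we have not evaluated $C$. The statements at fixed order hold for any coupling, but we have not shown that the physical coupling satisfies the hypothesis of Theorem \ref{fixed}. The size of the resummed correction at that coupling remains a numerical result.

\appendix
\renewcommand{\theequation}{A\arabic{equation}}
\setcounter{equation}{0}
\section*{Appendix: Derivation of the bounds}

Constants called $C$ may change from line to line but do not depend on the graph or on the momenta. Until the last step we assume $z<3$.

\medskip\noindent{\it 1. Weights.} Expand each four-gluon vertex into its four terms. Draw a channel term as two cubic vertices joined by an auxiliary line of momentum $k_1+k_2$. Lines now have type $a$ (gluon), $c$ (ghost) or $\sigma$ (auxiliary), and $\sigma$ does not occur in (I). There are at most $2L+1$ vertices and $3L$ internal lines. Define
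\begin{equation}
V=\frac{x^4}{G^2Z},\qquad \phi_a=\frac xG,\qquad \phi_c=\sqrt{GV},\qquad \phi_\sigma=x^{-\eta}\sqrt V .
\end{equation}
Then $g^2N_cx^D=\lambda V$, and
\begin{gather}
\frac{\phi_a^2}{V}=\frac Z{x^2},\qquad \frac{\phi_c^2}{V}=G,\qquad \frac{\phi_\sigma^2}{V}=x^{-2\eta},\nonumber\\
\frac{V}{\phi_a\phi_c^2}=\frac1x,\qquad \frac V{\phi_a^3}=\frac{xG}Z,\qquad \frac V{\phi_a^4}=\frac{G^2}Z,\qquad \frac V{\phi_a^2\phi_\sigma}=\frac{x^\eta G}{\sqrt Z}.
\end{gather}
Move the two ghost momenta in each $w_{gh}$ onto the adjacent ghost lines. Apart from a factor $C^L\Pi_\gamma|p||q|$, the integrand is then bounded by a product of two kinds of factors. An internal line of type $f$ gives $\phi_f^2/V$ at its momentum. A vertex gives $V/\prod_f\phi_f$ at its largest momentum, with one $\phi_f$ per leg. By eq.\ (\ref{slopes}), all these functions change by a bounded factor when $x$ is doubled.

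In (I) all momenta are bounded, and $G/Z$ and $G^2/Z$ diverge as $x\to0$. The bare gluon vertices thus obey the bounds in (\ref{norm}) on the range that occurs.

We need two facts about the graphs of (II) after the splitting.

(G1) Suppose that a connected set of at least two vertices has no ghost legs and at most four other legs, with $\sigma$ counted twice. Then it is a {\it pair}, that is, two cubic vertices joined by one line. Indeed, adding the missing half of every split vertex gives a connected set of original vertices with at most four legs, all gluons. This set is a tree, hence a single vertex or two cubic ones.

(G2) The graph is still 1PI. Only a $\sigma$ line could disconnect it. One of the two parts would then carry at most one external leg, which cannot be a ghost. Restoring the split vertex in that part gives a set with at most three legs, all gluons, that contains a quartic vertex. Such a set is not a tree.

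\medskip\noindent{\it 2. Sectors.} On each internal line insert a smooth radial partition of unity $1=\sum_{n\in\mathbb Z}h(2^{-n}|l|)$, with $h\ge0$ supported in $[1/2,2]$. A sector $\bn$ assigns a scale $n_e$ to each internal line. External legs have scales $n_i=\lfloor\log_2|k_i|\rfloor$, and $n_*=\max_in_i$. The scale $n_v$ of a vertex is the largest scale of its lines. Only sectors compatible with momentum conservation contribute.

Choose a spanning tree $T$ that maximizes $\sum_{e\in T}n_e$, and integrate over the momenta of the $L$ lines outside $T$. Each of these integrations, with its factor $g^2N_c$, gives at most $C\lambda(2^{n_e})V(2^{n_e})$.

To compute $\partial_{ij}$, route the shift along the path in $T$ from leg $i$ to leg $j$. Removing a line $e$ of this path splits $T$ into two parts. By maximality, no line between the parts has scale above $n_e$. One part carries only leg $i$ or only leg $j$, so
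\begin{equation}
m_{ij}\le3L\,2^{n_e+1}.
\label{cut}
\end{equation}
Differentiating a propagator, partition function or vertex on the path thus costs at most $CL/m_{ij}$. There are at most $CL$ such terms.

Write $V[n]=V(2^n)$, and likewise for $\phi_f$ and $\lambda$. The product of the three external $\phi_i$ is $xV$. The amplitude of the sector therefore obeys
\begin{equation}
|\Gamma_{\gamma,\bn}|+\sum_{i<j}m_{ij}|\partial_{ij}\Gamma_{\gamma,\bn}|\le C^L\,\Pi_\gamma\,w_{gh}\,R(\bn)\prod_{e\notin T}\lambda[n_e],
\label{sector}
\end{equation}
where
\begin{equation}
R(\bn)=\frac{\prod_vV[n_v]}{V[n_*]\prod_{e\in T}V[n_e]}\;\prod_{(v,e)}\frac{\phi_e[n_e]}{\phi_e[n_v]}\;\prod_{i=1}^3\frac{\phi_i[n_*]}{\phi_i[n_i]} .
\end{equation}
Here $(v,e)$ runs over all half-lines, internal and external.

\medskip\noindent{\it 3. Decomposition by scale.} For an integer $j$, call a line or vertex hard if its scale is at least $j$, and soft otherwise. Hard vertices and hard internal lines form connected clusters $H$. Let $X_H$ be the list of soft half-lines ending on $H$, external ones included, and let $Y$ be the list of soft external legs. Put
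\begin{equation}
d_j=\log_2\frac{V[j]}{V[j-1]},\qquad \Delta_j(X)=\sum_{f\in X}\log_2\frac{\phi_f[j]}{\phi_f[j-1]}.
\end{equation}
By maximality, the hard lines of $T$ span each cluster. The number of hard vertices minus the number of hard lines of $T$ is thus the number of clusters. Telescoping the ratios in $R$ gives $\log_2R=\sum_j\rho_j$, with
\begin{equation}
\rho_j=\sum_H\big(d_j-\Delta_j(X_H)\big)-{\bf 1}_{j\le n_*}\big(d_j-\Delta_j(Y)\big).
\label{rho}
\end{equation}

As $j\to-\infty$ the exponents tend to
\begin{equation}
d=4+4\kappa-z,\qquad \Delta_a=1+2\kappa,\qquad \Delta_c=\frac d2-\kappa,\qquad \Delta_\sigma=\frac d2-\eta .
\end{equation}
As $j\to+\infty$ they tend to the same expressions with $z=\kappa=0$. The second limit is not needed in (I), where the scales are bounded above. In both limits every $\Delta_f$ is positive, $d$ exceeds $\Delta_a$ and $\Delta_c$, and the following differences are positive:
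\begin{equation}
\begin{array}{c|c@{\qquad\qquad}c|c}
X&\Delta(X)-d&X&\Delta(X)-d\\ \hline
cca&1&aaaaa&1+6\kappa+z\\
cc\sigma&2-z/2-\eta&aaa\sigma&1+4\kappa+z/2-\eta\\
cccc&4-z&a\sigma\sigma&1+2\kappa-2\eta\\
aaa\ \mbox{(only in I)}&z+2\kappa-1&\sigma\sigma\sigma&d/2-3\eta
\end{array}
\label{table}
\end{equation}
Call a list convergent if it contains one of these. Any list with at least eight entries is convergent, since it has four ghosts or five other entries. We also have
\begin{equation}
2\Delta_c-\Delta_a=3-z>0,\qquad 2\Delta_\sigma-\Delta_a=3+2\kappa-z-2\eta>0 .
\label{soft}
\end{equation}

These are finitely many strict inequalities, and each further entry of a list adds a positive amount. Hence there are $\delta>0$ and $j_0$ such that the following hold for $|j|>j_0$:
\begin{itemize}
\item[(a)] $\Delta_j(X)\ge\delta|X|$ for every list, and $d_j\ge\Delta_j(a),\Delta_j(c)$.
\item[(b)] $d_j-\Delta_j(X)\le-\delta|X|$ for every convergent list.
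\item[(c)] $\Delta_j(f)-\Delta_j(X)\le-\delta|X|$ if $X$ contains $f$ and another entry. For $f=a$ this also holds if $X$ contains $cc$ or $\sigma\sigma$.
\end{itemize}

\medskip\noindent{\it 4. Estimate at one scale.} Let $E_j$ count the soft half-lines at hard vertices, where external ones are counted only if $j>n_*$. Call $j$ regular if $|j|>j_0$ and $|j-n_i|\ge3$ for all $i$. At most $2j_0+16$ scales are not regular, and for each of them $\rho_j+\delta E_j\le CL$.

Let $j$ be regular. The two largest external momenta differ by at most a factor two, so $Y$ has at most one entry if $j\le n_*$. There are three kinds of cluster.

(i) $H$ carries no hard external leg. Then it has at least two vertices, and $X_H$ contains an even number of ghosts. If $X_H$ is convergent, (b) applies. In (I) this is always so, because $H$ has at least three legs. In (II) the other possibilities are $X_H=cc$, which is excluded as a self-energy insertion, and the lists covered by (G1). In the latter case $H$ is a pair. The momentum on its line $e$ is the sum of two soft momenta, each of modulus at most $2^j$, so $j\le n_e\le j+2$. Each line forms such a cluster for at most three values of $j$. All pairs at all scales together add at most $CL$ to $\sum_j(\rho_j+\delta E_j)$.

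(ii) $H$ carries some but not all of the hard external legs. The hard external momenta entering $H$ then add up to plus or minus one of the hard $k_i$, whose modulus is at least $2^{j+3}$. This momentum must leave through soft half-lines. Hence $|X_H|\ge8$, and (b) applies.

(iii) $j\le n_*$ and $H$ carries all hard external legs. We combine its term in eq.\ (\ref{rho}) with the last term, which gives $\Delta_j(Y)-\Delta_j(X_H)$. If $Y$ is empty or its leg ends on $H$, (a) gives $-\delta$ for each internal entry of $X_H$. Otherwise the soft leg ends on a vertex outside $H$. Since the graph is 1PI, $|X_H|\ge2$. If the soft leg is a ghost, $X_H$ contains an odd number of ghosts. If it is a gluon, that number is even, so $X_H$ contains $a$, $cc$ or $\sigma\sigma$. In each case (c) applies.

If there is no cluster of the third kind, the last term in eq.\ (\ref{rho}) is not positive by (a), and we drop it. Summing over $j$ gives
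\begin{equation}
R(\bn)\le C^L2^{-\delta S(\bn)},\qquad
S(\bn)=\sum_jE_j=\sum_{(v,e)\ {\rm internal}}(n_v-n_e)+\sum_{i=1}^3\max(n_{v_i}-n_*,0),
\label{decay}
\end{equation}
where $v_i$ is the vertex that carries leg $i$.

\medskip\noindent{\it 5. Proof of Theorem \ref{main}.} Consider the connected graph whose nodes are the vertices and internal lines of $\gamma$, and whose edges are the internal half-lines. Root it at a vertex $v_0$ that carries a leg of scale $n_*$, so that $n_{v_0}\ge n_*$. The sum $S$ contains $n_{v_0}-n_*$ and the absolute scale difference along every edge. Therefore $S\ge|n_e-n_*|$ for every internal line. Summing the scales one by one along a spanning tree of this graph gives
\begin{equation}
\sum_{\bn}2^{-\delta S(\bn)/2}\le\Big(\sum_{n\in\mathbb Z}2^{-\delta|n|/2}\Big)^{5L+1}\le C^L .
\label{sum}
\end{equation}
By eqs.\ (\ref{sector}), (\ref{decay}) and (\ref{sum}), the integral converges absolutely. The sum over sectors and its first derivatives converge locally uniformly, and eq.\ (\ref{bound}) follows. For eq.\ (\ref{local}), keep one factor $\lambda[n_e]$ in eq.\ (\ref{sector}) and multiply it by the unused factor $2^{-\delta S/2}\le2^{-\delta|n_e-n_*|/2}$. This gives the claim with $\epsilon=\delta/2$.

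For three external gluons in (I), $w_{gh}$ in eq.\ (\ref{sector}) is replaced by $V/\phi_a^3=w_3$, and the remaining steps are unchanged. \hfill$\square$

\medskip\noindent{\it 6. Proof of Corollary \ref{limits}.} The external projector can be omitted in eq.\ (\ref{extract}). Without it, the amplitude of a fixed sector with bare vertices is continuously differentiable for all $k$ and $q$. Eq.\ (\ref{extract}) then defines a continuous function of $(k,q,u)$, which by rotation invariance does not depend on the choice of $u$. So $A_{\gamma,\bn}$ is continuous in $(k,q)$. By eq.\ (\ref{decay}), the sum over sectors converges uniformly when $Q$ stays in a compact subset of $(0,\infty)$. This proves continuity.

Now take $1\le Q<2$, multiply all momenta by $t=2^{-r}$, and shift all scales by $-r$. This leaves $S$ unchanged. By eqs.\ (\ref{slopes}) and (\ref{scaling}), the rescaled propagators and their first derivatives converge to those of the pure powers as $r\to\infty$, uniformly on each shell.

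A graph without gluon self-interactions has $L$ gluon lines, $2L$ ghost lines and $2L+1$ vertices. The overall power of $t$ in $A_{\gamma,\bn}$ is $L(D+z-4-4\kappa)=0$, so each sector converges uniformly to its pure-power value. A bare three- or four-gluon vertex is smaller than its weight by a factor $Z/G$ or $Z/G^2$, and these tend to zero. A sector containing such a vertex thus tends to zero. Dominated convergence with the majorant (\ref{decay}) completes the proof. \hfill$\square$

\medskip\noindent{\it 7. Proof of Theorem \ref{sharp}.} Only the range $3\le z<4$ remains. Constants may now depend on $L$. We have $d=D$, $\Delta_c=D/2-\kappa>0$ and $d-\Delta_a=D-1-2\kappa>0$, and there are no $\sigma$ lines. The entries of (\ref{table}) without $\sigma$ remain positive. Moreover $4\Delta_c>d>\Delta_a$, so (c) holds for $f=a$ when $X$ contains $cccc$.

Step 4 therefore fails in one situation only: case (iii) with a soft external gluon and $X_H=cc$. Then two ghost lines separate the gluon leg from both ghost legs. We call this a ghost cut. Graphs without a ghost cut obey eq.\ (\ref{bound}) as before. The others still converge absolutely for $k,p,q\ne0$, because the failing scales lie between the scale of $k$ and $n_*$. We may therefore reorder their integrations.

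Among the ghost cuts of a graph there is one whose ghost side $K$ is contained in all the others. To see this, let $K_1$ and $K_2$ be two ghost sides. The numbers of internal lines leaving $K_1\cap K_2$ and $K_1\cup K_2$ add up to at most four, and each is at least two. Thus $K_1\cap K_2$ is again a ghost side.

The other side of this cut is the bare vertex or an arbitrary graph of (I) with $L'<L$ loops. Summing over it at fixed $K$ gives a single vertex $v$ equal to $\Gamma^{(L')}$, which has finite norm by induction on $L$. Its form factor is symmetric in the two ghost momenta \cite{LvS}, because reversing all ghost lines permutes the graphs and preserves the bare transverse vertex.

It remains to bound the graph made of $v$, two ghost lines with momenta $\omega$ and $\omega'=\omega+k$, and $K$. It has only one ghost cut. Let $n_K$ be the minimum of $n_*$ and the scales of the lines inside $K$. The failing scales lie in the range $n_v<j\le n_K$. On each of them the cluster $K$ contributes $\Delta_j(a)-2\Delta_j(c)+2\delta$ to $\rho_j+\delta E_j$. This is less than one for large $j_0$ and small $\delta$, since $\Delta_a-2\Delta_c=z-3<1$. Hence
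\begin{equation}
R(\bn)\le C\,2^{-\delta S(\bn)}\,2^{\max(n_K-n_v,0)} .
\label{loss}
\end{equation}
It suffices to gain a factor $2^{n_v-n_K}$ in the sectors with $n_K-n_v\ge6$.

Write the two bare vertices at which the cut lines enter $K$ in terms of $\omega$ and $\omega'$. If these lines have scales $n$ and $n'$, the amplitude of the sector is, with color indices suppressed,
\begin{equation}
\int d^D\omega\;h(2^{-n}|\omega|)\,h(2^{-n'}|\omega'|)\,D_G(\omega)D_G(\omega')\,\Gamma^{(L')}_\mu(k;\omega,\omega')\;\omega_\alpha\omega'_\beta\,K_{\alpha\beta}(\omega,\omega',q).
\label{bs}
\end{equation}
The function $K_{\alpha\beta}$ contains the loop integrals of $K$ with their partition functions. It is twice continuously differentiable, also at $\omega=\omega'=0$.

At that point $K_{\alpha\beta}$ is a combination of $\delta_{\alpha\beta}$ and $q_\alpha q_\beta$, hence symmetric. The substitution $(\omega,\omega')\to(-\omega',-\omega)$ preserves $k$ and the symmetric part of $\omega_\alpha\omega'_\beta$. It exchanges $n$ with $n'$ and reverses the sign of $\Gamma^{(L')}_\mu$. The contribution of $K_{\alpha\beta}(0,0,q)$ to eq.\ (\ref{bs}) therefore cancels between the sectors $(n,n')$ and $(n',n)$, and it vanishes if $n=n'$. These two sectors have the same $R$ and $S$, so eq.\ (\ref{loss}) holds for both if either contributes. In both we may replace $K_{\alpha\beta}$ by
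\begin{equation}
K_{\alpha\beta}(\omega,\omega',q)-K_{\alpha\beta}(0,0,q)=\int_0^1dt\,\frac{d}{dt}K_{\alpha\beta}(t\omega,t\omega',q).
\end{equation}

Route $t\omega$ and $t\omega'$ through the part of $T$ that spans $K$. Each factor of the integrand of $K_{\alpha\beta}$ is a propagator, a partition function or a bare vertex, and depends on momenta of size at least $2^{n_K-2}$. The $t$ derivative thus supplies the required factor $C2^{n_v-n_K}$.

The gain survives an external derivative, by the assumed bounds on $Z''$ and $G''$. A common shift of $p$ and $q$ costs $C2^{-n_*}$. This follows as in eq.\ (\ref{cut}), because for all $t$ every cut of $K$ between the two ghost legs carries momentum at least $2^{n_*-2}$. A shift involving $k$ passes only through the harder of $\omega,\omega'$ and through lines of $K$, so it costs at most $C/|k|$.

Eq.\ (\ref{sector}) therefore holds for these sectors, taken in pairs, with $R$ replaced by $C2^{-\delta S}$. Eq.\ (\ref{sum}) gives a finite norm for each $K$. There are finitely many $K$ at order $L$, and the induction is complete. \hfill$\square$

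\begin{thebibliography}{99}

\bibitem{vSAH} L.~von Smekal, R.~Alkofer and A.~Hauck, Phys.\ Rev.\ Lett.\ {\bf 79} (1997) 3591.

\bibitem{Zw} D.~Zwanziger, Phys.\ Rev.\ D {\bf 65} (2002) 094039.

\bibitem{LvS} C.~Lerche and L.~von Smekal, Phys.\ Rev.\ D {\bf 65} (2002) 125006.

\bibitem{ABP} A.~C.~Aguilar, D.~Binosi and J.~Papavassiliou, Phys.\ Rev.\ D {\bf 78} (2008) 025010; P.~Boucaud {\it et al.}, JHEP {\bf 06} (2008) 099.

\bibitem{FMP} C.~S.~Fischer, A.~Maas and J.~M.~Pawlowski, Annals Phys.\ {\bf 324} (2009) 2408.

\bibitem{Taylor} J.~C.~Taylor, Nucl.\ Phys.\ B {\bf 33} (1971) 436.

\bibitem{SMWA} W.~Schleifenbaum, A.~Maas, J.~Wambach and R.~Alkofer, Phys.\ Rev.\ D {\bf 72} (2005) 014017 [arXiv:hep-ph/0411052].

\bibitem{HvS} M.~Q.~Huber and L.~von Smekal, JHEP {\bf 04} (2013) 149 [arXiv:1211.6092].

\bibitem{Huber17} M.~Q.~Huber, Eur.\ Phys.\ J.\ C {\bf 77} (2017) 733 [arXiv:1709.05848].

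\bibitem{Cyrol} A.~K.~Cyrol, L.~Fister, M.~Mitter, J.~M.~Pawlowski and N.~Strodthoff, Phys.\ Rev.\ D {\bf 94} (2016) 054005.

\bibitem{Huber20} M.~Q.~Huber, Phys.\ Rev.\ D {\bf 101} (2020) 114009 [arXiv:2003.13703].

\bibitem{BPRW} N.~Barrios, M.~Pel\'aez, U.~Reinosa and N.~Wschebor, Phys.\ Rev.\ D {\bf 102} (2020) 114016 [arXiv:2009.00875].

\bibitem{BOS} N.~Brito, O.~Oliveira and P.~J.~Silva, arXiv:2609.18830.

\bibitem{AFL} R.~Alkofer, C.~S.~Fischer and F.~J.~Llanes-Estrada, Phys.\ Lett.\ B {\bf 611} (2005) 279 [arXiv:hep-th/0412330].

\bibitem{AHS} R.~Alkofer, M.~Q.~Huber and K.~Schwenzer, Phys.\ Rev.\ D {\bf 81} (2010) 105010 [arXiv:0801.2762]; Eur.\ Phys.\ J.\ C {\bf 62} (2009) 761 [arXiv:0812.4045].

\bibitem{FP} C.~S.~Fischer and J.~M.~Pawlowski, Phys.\ Rev.\ D {\bf 80} (2009) 025023 [arXiv:0903.2193].

\bibitem{TW} M.~Tissier and N.~Wschebor, Phys.\ Rev.\ D {\bf 84} (2011) 045018 [arXiv:1105.2475].

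\bibitem{BPR} N.~Barrios, M.~Pel\'aez and U.~Reinosa, arXiv:2207.10704.

\bibitem{FHH} M.~B.~Fr\"ob, J.~Holland and S.~Hollands, arXiv:1511.09425.

\bibitem{EGK} A.~N.~Efremov, R.~Guida and C.~Kopper, J.\ Math.\ Phys.\ {\bf 58} (2017) 093503.

\bibitem{FMRS} J.~Feldman, J.~Magnen, V.~Rivasseau and R.~S\'en\'eor, Commun.\ Math.\ Phys.\ {\bf 98} (1985) 273; {\bf 100} (1985) 23.

\bibitem{tH} G.~'t~Hooft, Commun.\ Math.\ Phys.\ {\bf 86} (1982) 449; {\bf 88} (1983) 1.

\bibitem{planar} W.~T.~Tutte, Can.\ J.\ Math.\ {\bf 14} (1962) 21; J.~Koplik, A.~Neveu and S.~Nussinov, Nucl.\ Phys.\ B {\bf 123} (1977) 109.

\end{thebibliography}
\end{document}
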